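\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Small Elections Determine the Optimal Randomized Metric Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voters and candidates lie in an unknown metric space, and a randomized mechanism must use the voters' rankings to pick a candidate whose average distance to the voters is nearly minimal. The best achievable approximation ratio $D$, the optimal \emph{distortion}, lies between $2.11264$ and $2.1248$. It is a supremum over elections of unbounded size, and no procedure was known that approximates it to arbitrary precision.

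We show that the problem is local. Let $D_k$ be the optimal distortion with at most $k$ candidates. We give a mechanism that sees only the aggregate rankings of $k$-tuples of candidates and has distortion at most $D_k+O(\log^{3/2}k/k)$, however many candidates there are. Thus comparisons of constant size achieve distortion $D+\varepsilon$. Moreover, distortion $D-\varepsilon$ is already forced by an election with $\widetilde O(1/\varepsilon)$ candidates and $\widetilde O(1/\varepsilon^2)$ voters, so $D$ is computable. Our guarantee holds election by election, and in that form its error is optimal up to the logarithmic factor. The proof sparsifies a lower bound certificate using discrepancy theory.

We also show that pairwise comparisons together with plurality scores cannot give distortion below $13/6>D$, which disproves a conjecture of Charikar and Ramakrishnan. We do not determine the numerical value of $D$.
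\end{abstract}

\section{Introduction}

A ranking records which of two candidates a voter prefers, but not by how much. The metric distortion framework \cite{ABP15} measures the price of this missing information. A set $V$ of $n$ voters and a set $C$ of $m$ candidates lie in a metric space, and each voter ranks the candidates from nearest to farthest. The \emph{social cost} of a candidate $j$ is
\[
\SC(j)=\frac1n\sum_{v\in V}d(v,j).
\]
A mechanism sees the rankings and returns a lottery over $C$. Its \emph{distortion} is the largest possible ratio between the expected social cost of that lottery and $\min_j\SC(j)$.

Two voters who disagree about two candidates already force distortion $3$ for deterministic mechanisms and $2$ for randomized ones \cite{ABP15,AP17}. The first bound is tight \cite{GHS20}. The second was conjectured to be tight \cite{GKM17}, but is not \cite{CR22,PS21}. Charikar and Ramakrishnan \cite{CR22} gave a lower bound for each $m$, increasing to $2.11264$, and conjectured that these bounds are optimal. They further conjectured that the optimum is attained by a mechanism that reads only the pairwise comparisons and the plurality scores.

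The upper bound has since fallen from $3$ to $2.753$ \cite{CRWW24}, to $5/2$ \cite{Fra26,Ye26}, to about $2.14$ \cite{Sha26}, and to $2.1248$ \cite{CFH26}. The last two results analyze families of stable lotteries, and both come with barriers: the first family cannot beat $2.136$, and the second cannot beat $2.1232$. On any single election, a linear program finds the best lottery \cite{GKM17,CR22}. But this program reads the entire profile, and solving it on finitely many elections has only ever given lower bounds on the worst case.

A parallel line of work asks how much of the profile is needed. A \emph{$k$-tournament} mechanism \cite{CRTW25} sees, for every set of at most $k$ candidates, the proportion of voters who rank that set in each order. The optimal randomized distortion is $3$ for $k=2$ \cite{GKM17,CRWW24} and $7/3$ for $k=3$ \cite{CFH26}. For deterministic mechanisms it tends to the unrestricted optimum as $k$ grows \cite{CRTW25}. To our knowledge, the corresponding question for randomized mechanisms has remained open.

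\subsection{Our contributions and technical overview}

Let $\opt(\cE)$ be the least distortion of a lottery on the election $\cE$, and let $\cE|_S$ be the election obtained by erasing all candidates outside $S$. In Section~\ref{sec:reframing} we define the \emph{$k$-local mechanism}, a $k$-tournament mechanism that runs in time polynomial in $n$ and $m^k$. Our main result is that it does almost as well on a whole election as one can do on its hardest $k$ candidates.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that the following holds for all $k\ge2$ and $\rho\ge2$, with
\[
\delta_k=A\,\frac{(\log_2k)^{3/2}}{k}.
\]
If $\opt(\cE|_S)\le\rho$ for every set $S$ of at most $k$ candidates, then the $k$-local mechanism has distortion at most $\rho+\delta_k$ on $\cE$.
\end{theorem}

Let $D_k$ be the supremum of $\opt(\cE)$ over elections with at most $k$ candidates, and let $D=\sup_kD_k$. Let $T_k$ be the optimal distortion of randomized $k$-tournament mechanisms on elections of all sizes. Since $D_k\ge2$, we may take $\rho=D_k$.

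\begin{corollary}\label{cor:sandwich}
For every $k\ge2$,
\[
D_k\ \le\ D\ \le\ T_k\ \le\ D_k+\delta_k .
\]
\end{corollary}

So $k$-tournament mechanisms converge to the true optimum, whatever its value. In the other direction, bounded elections come within $\widetilde O(1/k)$ of the worst case. This is the rate that the conjecture of \cite{CR22} predicts, up to logarithms: the values conjectured there for $m$ candidates fall short of their limit by about $0.23/m$. We can bound the number of voters as well.

\begin{theorem}\label{thm:finite}
For every $\varepsilon\in(0,\frac12)$ there is an election $\cE$ with $O(\varepsilon^{-1}\log^{3/2}(1/\varepsilon))$ candidates and $O(\varepsilon^{-2}\log(1/\varepsilon))$ voters such that $\opt(\cE)\ge D-\varepsilon$. Consequently $D$ can be computed to within $\varepsilon$ in time $\exp(\widetilde O(\varepsilon^{-3}))$.
\end{theorem}

We complement these results with two lower bounds. The first says that the error in Theorem~\ref{thm:main} is nearly optimal, even for mechanisms that see the whole profile.

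\begin{theorem}\label{thm:tight}
For every $k\ge4$ there are $\rho\ge2$ and an election $\cE$ such that $\opt(\cE|_S)\le\rho$ whenever $|S|\le k$, but $\opt(\cE)>\rho+\frac1{8k}$.
\end{theorem}

The second says that the summary of the profile proposed in \cite{CR22} is not enough.

\begin{theorem}\label{thm:plu}
Every randomized mechanism that depends only on the pairwise comparisons and the plurality scores has distortion at least $13/6>2.166$.
\end{theorem}

This disproves Conjecture~3 of \cite{CR22}. Since $D\le2.1248$ \cite{CFH26}, it also shows that no mechanism using that information can be optimal.

To prove Theorem~\ref{thm:main}, we note that a lower bound is certified by a distribution over \emph{cost vectors} $(\SC(j))_{j\in C}$ under which every candidate is expensive on average. Each vector has a cheapest candidate, its \emph{center}. If the certificate uses only $k$ vectors, we can erase everything except their centers and obtain a hard election with at most $k$ candidates. So the task is to sparsify the certificate. There are three difficulties.

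First, the entries of a cost vector can have unbounded ratios, and truncating them would lose too much. We show that whenever some ratio exceeds $360$, one candidate can be deleted at no loss at all.

Second, sampling $k$ vectors at random gives an error of order $k^{-1/2}$ at best. To do better, we use that all the metrics are monotone along the same rankings. This makes the matrix of costs an average of ``greater than'' matrices, so it has logarithmic factorization norm and hence small discrepancy.

Third, a $k$-tournament mechanism must handle cost vectors that are only realizable $k$ candidates at a time. Our norm bound then holds only for $k$ columns at a time. We extend it to all columns using spectral sparsification.

\paragraph{Related techniques.} Sparsifying mixed strategies by sampling goes back to \cite{LY94}. In metric voting, \cite{CGRW26,JP26} sparsify the mechanism's lottery, whereas we sparsify the adversary's strategy. Pruning heavily defeated candidates appears, in different forms, in \cite{CRWW24,CRTW25}, and deleting a candidate to induct appears in \cite{CR22}. Repeated halving is the standard route from discrepancy to approximation \cite{MWW93}, and the link between discrepancy and the factorization norm is developed in \cite{MNT20}.

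\section{Preliminaries and notation}\label{sec:prelims}

\textbf{Elections.} An election $\cE$ has finitely many voters, each with a strict ranking $\succ_v$ of $C$. We write $s_{a\succ b}$ for the proportion of voters who prefer $a$ to $b$, and $\E_v$ for the average over voters. A metric is \emph{consistent} with $\cE$ if $a\succ_vb$ implies $d(v,a)\le d(v,b)$. Distinct points may be at distance $0$.

Let $\cK(\cE)\subseteq\mathbb R_{\ge0}^C$ be the set of vectors $(\SC(j))_{j\in C}$ that arise from consistent metrics. A lottery $p$ has \emph{distortion at most $\rho$ on a set $\cK$} if
\[
\ip pc\le\rho\min_jc_j\qquad\text{for all }c\in\cK .
\]
Taking $\cK=\cK(\cE)$ gives the usual notion. We will use the following standard two-candidate bound.

\begin{lemma}\label{lem:pair}
If $c\in\cK(\cE|_{\{a,b\}})$, then $s_{a\succ b}\,c_a\le(2-s_{a\succ b})\,c_b$.
\end{lemma}

\begin{proof}
Let $s=s_{a\succ b}$. Voters who prefer $a$ have $d(v,a)\le d(v,b)$ and $d(v,b)\ge d(a,b)/2$. The others have $d(v,a)\le d(v,b)+d(a,b)$. So $c_a\le c_b+(1-s)d(a,b)$ and $s\,d(a,b)\le2c_b$, and the claim follows.
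\end{proof}

\noindent\textbf{Discrepancy.} The \emph{factorization norm} $\gamma_2(Z)$ of a real matrix $Z$ is the minimum of $\max_i\|a_i\|\cdot\max_j\|b_j\|$ over all vectors with $Z_{ij}=\ip{a_i}{b_j}$. It is a norm. We need three known results.

\begin{fact}[\cite{LSS08}]\label{fact:dual}
$\gamma_2(Z)$ is the maximum of the trace norm $\|P^{1/2}ZQ^{1/2}\|_{\tr}$ over nonnegative diagonal matrices $P,Q$ of trace $1$.
\end{fact}

\begin{fact}[\cite{BSS12}]\label{fact:bss}
For any finite family of vectors $u_j\in\mathbb R^h$ there are weights $t_j\ge0$, at most $4h$ of them nonzero, such that
$\sum_ju_ju_j^\top\preceq\sum_jt_ju_ju_j^\top\preceq9\sum_ju_ju_j^\top$.
\end{fact}

\begin{fact}[\cite{BDGL19}]\label{fact:gs}
There is an absolute constant $\sigma$ such that for any vectors $a_1,\dots,a_r$ of Euclidean norm at most $1$, there is a random $\chi\in\{\pm1\}^r$ with
$\E\exp\ip{\sum_i\chi_ia_i}{\theta}\le\exp(\sigma^2\|\theta\|^2/2)$ for every vector $\theta$.
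\end{fact}

\section{Reframing the problem}\label{sec:reframing}

The linear program of \cite{CR22} has one constraint for each vector in $\cK(\cE)$. We add a constraint for every vector that looks like a cost vector on each small set of candidates.

\begin{definition}
A vector $c\in\mathbb R_{\ge0}^C$ is \emph{$k$-local} if $c|_S\in\cK(\cE|_S)$ for every nonempty $S\subseteq C$ with $|S|\le k$. We write $\cK_k(\cE)$ for the set of $k$-local vectors.
\end{definition}

Clearly $\cK(\cE)\subseteq\cK_k(\cE)$, with equality if $m\le k$. Also, the restriction of a $k$-local vector to any set $S$ is $k$-local for $\cE|_S$. The \emph{$k$-local mechanism} solves
\begin{align}
\text{maximize}\quad&\sum_jp_j\tag{A}\label{eq:LP}\\
\text{subject to}\quad&\sum_j(c_j-c_o)\,p_j\le c_o&&\text{for all $o\in C$ and $c\in\cK_k(\cE)$ with $c_o=\min_jc_j$},\notag\\
&p\ge0,\notag
\end{align}
and returns the normalized solution. If the program is unbounded, it normalizes an unbounded direction. A lottery $p$ has distortion at most $1+1/\beta$ on $\cK_k(\cE)$ exactly when $\beta p$ is feasible. So the mechanism returns a lottery of least distortion on $\cK_k(\cE)$, and its true distortion is no larger.

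To see that this is an efficient $k$-tournament mechanism, fix $S$. The vectors in $\cK(\cE|_S)$ are the averages of nonnegative tables $d(\tau,j)$, indexed by $j\in S$ and by the rankings $\tau$ occurring in $\cE|_S$, that are nondecreasing along $\tau$ and satisfy
\[
d(\tau,i)\le d(\tau,j)+d(\tau',j)+d(\tau',i).
\]
Indeed, a metric gives such a table by averaging over voters with the same ranking, and a table extends to a metric by shortest paths. Hence $\cK_k(\cE)$ depends only on the proportions of the rankings of sets of size at most $k$. It is also the projection of a polyhedral cone of size polynomial in $n$ and $m^k$. Dualizing the constraints for each $o$ turns \eqref{eq:LP} into a linear program of polynomial size.

\section{Upper bound for the local mechanism}\label{sec:UB}

In this section we prove Theorem~\ref{thm:main}. It suffices to show that some lottery has distortion at most $\rho+\delta_k$ on $\cK_k(\cE)$. Fix $k\ge2$ and $B=360$. We call $\cE$ \emph{balanced} if $\max_jc_j\le B\min_jc_j$ for every $c\in\cK_k(\cE)$. The proof has three steps.
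\begin{enumerate}
\item[(1)] We reduce to balanced elections with no loss.
\item[(2)] We show that in a balanced election, any $k/4-1$ normalized $k$-local vectors form a matrix of factorization norm $O(\log k)$.
\item[(3)] We use this to halve a lower bound certificate until $k$ vectors remain.
\end{enumerate}

\subsection{Reducing to balanced elections}

\begin{lemma}\label{lem:prune}
Let $\rho\ge2$, and suppose that $\cE$ is not balanced. Then there is a candidate $j$ such that every lottery on $C\setminus\{j\}$ with distortion at most $\rho$ on $\cK_k(\cE|_{C\setminus\{j\}})$ also has distortion at most $\rho$ on $\cK_k(\cE)$.
\end{lemma}

\begin{proof}
Form the majority tournament, breaking ties arbitrarily, and let $j$ have the fewest wins. Every $a\ne j$ either beats $j$ or beats a candidate that beats $j$. Otherwise $j$ would beat $a$ and everyone that $a$ beats, and would have more wins than $a$. By Lemma~\ref{lem:pair}, the winner of a majority comparison costs at most three times as much as the loser. Therefore
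\begin{equation}\label{eq:nine}
c'_a\le9c'_j\qquad\text{for all }a\in C\text{ and }c'\in\cK_k(\cE).
\end{equation}

Choose $c\in\cK_k(\cE)$ with $\max c>360\min c$. By \eqref{eq:nine}, $c_j>40\min c$. In particular $c_j>0$, and the minimum of $c$ is attained in $C\setminus\{j\}$. A lottery $p$ as in the statement therefore satisfies
\begin{equation}\label{eq:cheap}
\ip pc\le\rho\min c\le\frac{\rho}{40}\,c_j .
\end{equation}

Now let $c'\in\cK_k(\cE)$ be arbitrary, let $a\ne j$, and put $\eta=s_{j\succ a}$. Lemma~\ref{lem:pair} applied to $c$ gives $\eta c_j\le2c_a$. Applied to $c'$ in the opposite order, it gives $(1-\eta)c'_a\le(1+\eta)c'_j$. Together with \eqref{eq:nine},
\[
c'_a-c'_j\le\eta\,(c'_a+c'_j)\le10\eta\,c'_j\le20\,\frac{c_a}{c_j}\,c'_j .
\]
Averaging over $a\sim p$ and using \eqref{eq:cheap}, we get
\[
\ip p{c'}\le\Big(1+\frac\rho2\Big)c'_j\le\rho\,c'_j .
\]
By hypothesis we also have $\ip p{c'}\le\rho\,c'_a$ for every $a\ne j$.
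\end{proof}

Call a $k$-local vector \emph{normalized} if its minimum entry is $1$. For each normalized vector, fix a candidate attaining the minimum and call it the \emph{center}. In a balanced election, every nonzero $k$-local vector is a multiple of a normalized one, and the normalized vectors lie in $[1,B]^C$.

\begin{lemma}\label{lem:minimax}
Suppose that $\cE$ is balanced and that no lottery has distortion at most $\rho'$ on $\cK_k(\cE)$. Then for some $t\ge0$ there is a list of $k2^t$ normalized vectors whose average exceeds $\rho'$ in every coordinate.
\end{lemma}

\begin{proof}
The closed convex hull $H$ of the normalized vectors is compact, and $\max_{c\in H}\ip pc>\rho'$ for every lottery $p$. By the minimax theorem, some point of $H$ exceeds $\rho'$ in every coordinate. Approximate it by a finite convex combination whose weights are multiples of $1/(k2^t)$.
\end{proof}

\subsection{The factorization norm of the cost matrix}

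Let $\ell=\lceil\log_2k\rceil$.

\begin{lemma}\label{lem:gamma}
Let $\cE$ be balanced and let $|S|\le k$. Any matrix whose rows are restrictions to $S$ of normalized vectors has factorization norm at most $3B\ell$.
\end{lemma}

\begin{proof}
Write the integers $0\le q<|S|$ with $\ell$ bits. We define $0/1$ vectors $f_q$ and $g_q$, indexed by the bit strings $\alpha$ of length less than $\ell$. Set $f_q(\alpha)=1$ if $\alpha0$ is a prefix of $q$, and $g_q(\alpha)=1$ if $\alpha1$ is a prefix of $q$. These vectors have norm at most $\sqrt\ell$. Looking at the first bit on which $q$ and $q'$ differ shows that
\[
\ip{f_q}{g_{q'}}=\mathbf 1[q'>q].
\]

Let $q_v(j)$ be the position of $j$ in voter $v$'s ranking of $S$, counting from $0$ at the top. Consider a row $c$, realized by a metric $d$ consistent with $\cE|_S$. Let $\Delta_{v,q}\ge0$ be the increase in $v$'s distance from position $q$ to position $q+1$. For $i,j\in S$ we have $d(i,j)\le c_i+c_j\le2B$, and so $\sum_q\Delta_{v,q}\le2B$. Let $c^0\in[0,B]$ be the average distance from a voter to her favorite in $S$. Then
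\[
c_j=c^0+\E_v\Big\langle\sum_q\Delta_{v,q}f_q,\ g_{q_v(j)}\Big\rangle .
\]
The terms $c^0$ form a matrix of norm at most $B$. For the second term, concatenate over the voters, scaling each vector by $n^{-1/2}$. This writes it as the inner product of two vectors. The first depends only on the row and has norm at most $2B\sqrt\ell$. The second depends only on $j$ and has norm at most $\sqrt\ell$. The total is at most $B+2B\ell\le3B\ell$.
\end{proof}

Different sets $S$ may be realized by unrelated metrics, so Lemma~\ref{lem:gamma} does not directly control all columns at once. The next lemma closes this gap when there are few rows.

\begin{lemma}\label{lem:helly}
If $Z$ has at most $r$ rows, then there is a set $S$ of at most $4(r+1)$ columns whose submatrix $Z_S$ satisfies $\gamma_2(Z)\le3\gamma_2(Z_S)$.
\end{lemma}

\begin{proof}
Let $z_j$ be the columns of $Z$, and let $P,Q$ attain the maximum in Fact~\ref{fact:dual}. Apply Fact~\ref{fact:bss} to the vectors $u_j=\sqrt{Q_{jj}}\,(z_j,1)$. Let $Q'$ be diagonal with $Q'_{jj}=t_jQ_{jj}$, and let $S$ be its support. The last coordinate gives $\tr Q'\le9$, and the other coordinates give $ZQZ^\top\preceq ZQ'Z^\top$. The trace of the square root is monotone on positive semidefinite matrices, so
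\begin{align*}
\gamma_2(Z)=\tr\big(P^{1/2}ZQZ^\top P^{1/2}\big)^{1/2}
&\le\tr\big(P^{1/2}ZQ'Z^\top P^{1/2}\big)^{1/2}\\
&=\|P^{1/2}ZQ'^{1/2}\|_{\tr}\ \le\ \sqrt{\tr Q'}\;\gamma_2(Z_S).
\end{align*}
The last step is Fact~\ref{fact:dual} applied to $Z_S$.
\end{proof}

\subsection{Halving the certificate}

\begin{lemma}\label{lem:halve}
Let $\cE$ be balanced, let $k\ge16$, and consider a list of $N=k2^t$ normalized vectors, where $t\ge1$. There is a sublist of length $N/2$ such that, at the center of every vector in the list, the average of the sublist is at least the average of the list minus
\[
36\,\sigma B\ell\,\sqrt{\frac{2\ln(2N)}{Nk}}\, .
\]
\end{lemma}

\begin{proof}
Split the list into $N/2$ pairs, and let $Z$ be the matrix whose rows are the differences of the pairs. Its columns are indexed by $C$. A sign vector $\chi\in\{\pm1\}^{N/2}$ selects one vector from each pair, and the average of the selected vectors minus the average of the list is $\chi^\top Z/N$.

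Let $r=\lfloor k/4\rfloor-1$, so that $r\ge k/8$ and $4(r+1)\le k$. Split the rows of $Z$ into at most $4N/k$ blocks of at most $r$ rows each. By Lemma~\ref{lem:gamma}, a block restricted to at most $k$ columns has factorization norm at most $6B\ell$. By Lemma~\ref{lem:helly}, the whole block has norm at most $\Gamma=18B\ell$.

Factor each block as $\ip{a_i}{b_j}$ with $\|a_i\|\le1$ and $\|b_j\|\le\Gamma$. Choose its signs by Fact~\ref{fact:gs}, independently of the other blocks. For every candidate $j$ and real $\theta$, the variable $X_j=(\chi^\top Z)_j/N$ then satisfies
\[
\E e^{\theta X_j}\le e^{\theta^2\nu^2/2},\qquad\text{where }\ \nu=\frac{\sigma\Gamma\sqrt{4N/k}}{N}=\frac{36\,\sigma B\ell}{\sqrt{Nk}} .
\]
Hence $\Pr[X_j<-\nu\sqrt{2\ln(2N)}]\le1/(2N)$. There are at most $N$ centers, so some $\chi$ avoids all of these events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
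Apply Lemma~\ref{lem:halve} with $N=k2^t,k2^{t-1},\dots,2k$. The total loss is at most
\[
\frac{36\,\sigma B\ell}{k}\sum_{t\ge1}\sqrt{\frac{2\ln(k2^{t+1})}{2^t}}=O\Big(\frac{(\log k)^{3/2}}{k}\Big).
\]
Choose $A$ so that this is at most $\delta_k$ for all $k\ge16$, and so that $\delta_k\ge B$ for $2\le k<16$.

We show by induction on $m$ that some lottery has distortion at most $\rho+\delta_k$ on $\cK_k(\cE)$. An election with one candidate is balanced. If $\cE$ is not balanced, delete the candidate given by Lemma~\ref{lem:prune}. The smaller election still satisfies the hypothesis of the theorem, so induction and Lemma~\ref{lem:prune} give the required lottery.

Now let $\cE$ be balanced. If $k<16$, every lottery has distortion at most $B\le\delta_k$. Otherwise, suppose that there is no suitable lottery. Lemma~\ref{lem:minimax} gives a list of $k2^t$ normalized vectors whose average exceeds $\rho+\delta_k$ everywhere. Halve it $t$ times to obtain $c^1,\dots,c^k$, and let $S$ be the set of their centers. Each member of $S$ was a center at every stage, so
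\begin{equation}\label{eq:final}
\frac1k\sum_{i=1}^kc^i_j>\rho\qquad\text{for all }j\in S .
\end{equation}
Since $|S|\le k$, each $c^i|_S$ belongs to $\cK(\cE|_S)$, and its minimum is $1$. By hypothesis there is a lottery $p$ on $S$ with $\ip p{c^i}\le\rho$ for all $i$. This contradicts \eqref{eq:final}.
\end{proof}

\section{Reducing to finitely many elections}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We obtain an error of $6\varepsilon$, which suffices after rescaling. Choose $k=O(\varepsilon^{-1}\log^{3/2}(1/\varepsilon))$ with $\delta_k\le\varepsilon$. By Corollary~\ref{cor:sandwich}, some election $\cE$ with at most $k$ candidates has $\opt(\cE)\ge D-2\varepsilon$. If $\opt(\cE)\le2$, the election with two opposed voters and two candidates is enough.

So assume $\opt(\cE)>2$, and delete candidates as long as this does not decrease $\opt$. Since $\cK_k(\cE)=\cK(\cE)$, Lemma~\ref{lem:prune} shows that the resulting election is balanced. By Lemma~\ref{lem:minimax}, there is a finite list of consistent metrics $d_i$, whose normalized cost vectors have centers $o_i$, under which every candidate has average cost at least $\rho'=D-3\varepsilon$. Writing $\E_i$ for the average over this list, put
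\[
g(v)=\E_i d_i(v,o_i),\qquad h_j(v)=\E_i\big[d_i(v,j)-d_i(v,o_i)\big].
\]
Then $g\ge0$, $\E_vg=1$ and $\E_vh_j\ge\rho'-1$. Also $|h_j|\le2B$, because $d_i(j,o_i)\le2B$.

Sample $n'=O(\varepsilon^{-2}\log(k/\varepsilon))$ voters independently. By Markov's inequality, the sample mean of $g$ is at most $1+\varepsilon$ with probability at least $\varepsilon/(1+\varepsilon)$. By Hoeffding's inequality, the sample means of all the $h_j$ are at least $\rho'-1-\varepsilon$, except with probability less than $\varepsilon/2$. Fix a sample $\cE'$ for which both events hold.

The metrics $d_i$ remain consistent with $\cE'$. Let $\rho=\opt(\cE')$, which is at most $3$. In each $d_i$, the optimal lottery for $\cE'$ costs at most $\rho$ times as much as $o_i$. Subtracting the cost of $o_i$ and averaging over $i$ gives
\[
\rho'-1-\varepsilon\le(\rho-1)(1+\varepsilon)\le\rho-1+2\varepsilon .
\]
So $\rho\ge D-6\varepsilon$.

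To approximate $D$, enumerate the $\exp(O(n'k\log k))$ elections with at most $k$ candidates and at most $n'$ voters. Compute $\opt$ for each by linear programming, as in Section~\ref{sec:reframing}, and return the largest value.
\end{proof}

\section{Lower bounds}\label{sec:LBs}

Both constructions use the \emph{biased metrics} of \cite{CR22}. For $x\in\mathbb R_{\ge0}^C$ with minimum entry $0$, let
\[
L_j(x)=\E_v\ \min_{i:\,j\succeq_vi}x_i,\qquad R(x)=\E_v\ \max_{i\succeq_vj}\,(x_i-x_j).
\]

\begin{fact}[\cite{CR22,CRWW24}]\label{fact:biased}
A lottery $p$ has distortion at most $1+2\lambda$ if and only if $\sum_jp_jL_j(x)\le\lambda R(x)$ for all such $x$.
\end{fact}

\subsection{The rate is nearly optimal}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $\cE_r$ have a special candidate $a$ and $r$ ordinary candidates. Two fifths of the voters rank $a$ first, and the rest rank $a$ last. Within each group, all orders of the ordinary candidates are equally common. Put $u=1/r$ and $\lambda_r=12/(23+3u)$.

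Consider the lottery with mass $w$ on $a$ and the rest spread evenly. The function $\sum_jp_jL_j(x)-\lambda R(x)$ is concave in $x$, and it is invariant under permutations of the ordinary candidates. To check Fact~\ref{fact:biased}, we may therefore average $x$ over the permutations that fix one of its zero coordinates.

If that coordinate is $a$, then up to scaling $x=1$ on the ordinary candidates, and the constraint is
\begin{equation}\label{eq:c1}
\tfrac25(1-w)\le\tfrac35\lambda .
\end{equation}
Otherwise $x_o=0$ for an ordinary candidate $o$, while $x_a=g$ and $x=h$ elsewhere. For $r\ge2$,
\begin{align*}
\sum_jp_jL_j(x)&=\tfrac35wg+\tfrac12(1-w)(1-u)\big(\tfrac25h+\tfrac35\min(g,h)\big),\\
R(x)&=\tfrac25\big(ug+(1-u)\max(g,h)\big)+\tfrac35\big(u\max(h-g,0)+(1-u)h\big).
\end{align*}
For $r=1$ the same formulas apply with $h=0$. Both expressions are linear on each side of $g=h$, so only $(g,h)=(1,1),(1,0),(0,1)$ matter. These give, respectively,
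\begin{gather}
\tfrac35w+\tfrac12(1-w)(1-u)\le\lambda\big(1-\tfrac35u\big),\label{eq:c2}\\
\tfrac35w\le\tfrac25\lambda,\qquad\qquad\tfrac15(1-w)(1-u)\le\lambda\big(1-\tfrac25u\big).\label{eq:c3}
\end{gather}

Let $\frac12\le\lambda\le\frac{12}{23}$ and $w=1-\frac32\lambda$. Then \eqref{eq:c1} and \eqref{eq:c3} hold, and \eqref{eq:c2} is equivalent to $\lambda\ge\lambda_r$. Since $\lambda_{k-1}\ge\lambda_3=\frac12$, it follows that
\[
\opt(\cE_r)\le\rho:=1+2\lambda_{k-1}\qquad\text{for all }r\le k-1 .
\]
On a set of $r$ ordinary candidates alone, the uniform lottery has distortion at most $2$. Indeed, the same averaging leaves only the constraint $\frac12(1-u)\le\lambda(1-u)$. So every restriction of any $\cE_r$ to at most $k$ candidates has $\opt\le\rho$.

Conversely, take any lottery on $\cE_r$ with distortion $1+2\lambda$, and let $w$ be its mass on $a$. It satisfies \eqref{eq:c1}, and averaging over $o$ shows that it satisfies \eqref{eq:c2}. The left side of \eqref{eq:c2} increases with $w$, so $\lambda\ge\lambda_r$. Finally,
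\[
\lim_{r\to\infty}2(\lambda_r-\lambda_{k-1})=\frac{72}{23(23k-20)}>\frac1{8k}. \qedhere
\]
\end{proof}

\subsection{Comparisons and plurality scores do not suffice}

\begin{proof}[Proof of Theorem~\ref{thm:plu}]
Let $r\ge2$ and $C=K\cup P$, with $|K|=r$ and $|P|=2r$. Choose $o\in K$ and a partition of $P$ into halves $P_0$ and $P_1$, and write $K'=K\setminus\{o\}$. The election has four types of voters. The displayed sets are ordered uniformly and independently.

\begin{center}
\begin{tabular}{c|l}
Proportion&Ranking\\\hline
$3/8$&$P_0\succ o\succ K'\succ P_1$\\
$1/8$&$q\succ o\succ K'\succ P_0\setminus\{q\}\succ P_1$, with $q$ uniform in $P_0$\\
$3/8$&$P_1\succ K'\succ o\succ P_0$\\
$1/8$&$q\succ K'\succ o\succ P_1\setminus\{q\}\succ P_0$, with $q$ uniform in $P_1$
\end{tabular}
\end{center}

Each member of $P$ is ranked first by a $\frac1{2r}$ fraction of the voters. Any two members of $K$ tie, as do any two members of $P$. Each member of $P$ is preferred to each member of $K$ by a $\frac38+\frac1{8r}$ fraction. None of these numbers depends on $(o,P_0)$, so the mechanism returns the same lottery $p$ for every choice.

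Set $x_o=0$, $x=1$ on $P_0$, and $x=2$ on $K'\cup P_1$. The largest drop in $x$ along the ranking is $1$ for the first two types and $2$ for the last two. Hence $R(x)=\frac32$. Reading off the suffix minima type by type gives
\[
L_j(x)=\begin{cases}
\frac38\cdot2+\frac18=\frac78&j\in K',\\[2pt]
\frac18(1-\frac1r)+\frac38+\frac18=\frac58-\frac1{8r}&j\in P_0,\\[2pt]
\frac38\cdot2+\frac18\cdot2+\frac18(1-\frac1r)=\frac98-\frac1{8r}&j\in P_1.
\end{cases}
\]
If $(o,P_0)$ is uniformly random, every fixed candidate $j$ has $\E L_j(x)\ge\frac78(1-\frac1r)$. So for some choice, $\sum_jp_jL_j(x)\ge\frac78(1-\frac1r)$. By Fact~\ref{fact:biased}, the distortion on that election is at least $1+\frac76(1-\frac1r)$, which tends to $13/6$.
\end{proof}

\section{Discussion}\label{sec:dis}

We have not settled the conjecture of \cite{CR22} that $D=2.11264\ldots$. Our results make it testable to any precision by a finite computation, and they show that any upper bound for $k$ candidates extends to all elections at a cost of $\widetilde O(1/k)$. However, the constant $A$ is far too large for this to improve the numerical bound of \cite{CFH26} at present. A version of Theorem~\ref{thm:main} with a small explicit constant would be valuable. Theorem~\ref{thm:tight} leaves room to remove the logarithmic factor entirely.

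The proof of Theorem~\ref{thm:main} never uses the convexity of $\cK(\cE)$. So the inequality $D\le D_k+\delta_k$ also holds within any class of metrics that contains the line and is closed under scaling and taking subspaces, such as Euclidean or tree metrics.

Finally, Theorem~\ref{thm:tight} concerns individual elections, and it does not prevent $T_k$ from converging to $D$ much faster than $1/k$. Is $T_k=D$ for some finite $k$? Theorem~\ref{thm:plu} also leaves open the exact distortion achievable from comparisons and plurality scores.

\end{document}
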